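\documentclass[a4paper,conference]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{pf}[1][Proof]{\begin{trivlist}
\item[\hskip\labelsep{\itshape #1.}]}{\hfill$\square$\end{trivlist}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eh}{\mathbb{E}_{\vec h}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ZB}{Z_{\mathrm B}}

\begin{document}

\title{The Bethe Formula for Cycle LDPC Codes\\ at All Noise Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Bethe formula gives the conditional entropy of any cycle LDPC code, on any binary memoryless symmetric channel, up to an error at most the fractional feedback vertex number $\tau$ of the graph. With $n$ checks and girth $g$ this is at most $n/g$. No assumption on noise, expansion or fixed points is needed. For every channel output the partition function exceeds its Bethe value by a factor at most $e^{\tau}$, and the base $e$ is optimal. For random regular graphs on the binary symmetric channel the error is $O(n^{4/5}\ln n)$. The proofs combine the Lee-Yang theorem with an entropy inequality.
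\end{abstract}

\section{Introduction}

The loop series of Chertkov and Chernyak \cite{CC} factors a partition function as $Z=Z_{\rm Bethe}Z_{\rm corr}$, both factors being computed from a fixed point of Belief Propagation (BP). The correction is a sum of exponentially many signed terms, and its logarithm is hard to estimate. Macris and Vuffray \cite{MV} treated it by a polymer expansion, for cycle Low-Density-Parity-Check (LDPC) codes with $n$ checks. Their result is that $\frac1n\ln Z_{\rm corr}$ vanishes on average under three hypotheses: the graph is random and regular, the channel is a binary symmetric channel (BSC) with flip probability close to $1/2$, and a BP fixed point exists.

For codes, such a statement identifies the conditional entropy. The closest later result on individual instances \cite{MV2} concerns random regular codes of odd bit degree, again at very high noise and with an assumed fixed point. More is known about the averaged, or replica symmetric, formula. It is a lower bound on the entropy \cite{Mon,KM1}. Equality has been proved on the erasure channel \cite{MMU}, in some low noise regimes \cite{KM2}, for a large class of ensembles with even check degree \cite{GMU}, and for related random factor graphs \cite{CO}. These results concern random ensembles. For a fixed cycle code, Pfister and Vontobel \cite{PV} analysed the Bethe functional and the convergence of BP, and related BP to decoding on graph covers.

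Here we remove all three hypotheses of \cite{MV}. \emph{For every graph and every binary memoryless symmetric (BMS) channel,}
\[
\bigl|H(\vec X|\vec Y)-H_{\rm Bethe}\bigr|\le\tau\le n/g ,
\]
where $\tau$ is the fractional feedback vertex number and $g$ the girth (Theorem \ref{main}). This bound holds at finite length, and cannot be improved by more than a factor $\ln 2$. For random regular graphs we also obtain a polynomial rate at every noise level of the BSC, threshold included (Theorem \ref{rate}). For any locally tree-like sequence of regular graphs, the limiting entropy is given by density evolution (Proposition \ref{replica}).

Several ideas come from earlier work. Our upper bound on $Z$ uses the induction on conditional marginals by which Dong and Jain \cite{DJ}, extending \cite{AR}, found the optimal girth bound for the Bethe permanent. We carry it out for parity checks, with vertex weights in place of the girth. Unlike for permanents, the Bethe value is not a lower bound on $Z$. For that direction we soften the checks, as a footnote of \cite{MV} suggests, and use the Lee-Yang theorem \cite{LY}. Zero-freeness has served to compute locally tree-like limits in \cite{ACFK} and, together with loop calculus, in \cite{BBC}. The new step is a comparison by the Schwarz lemma which, thanks to channel symmetry, survives the return to hard checks. The rate on random graphs uses the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV}.

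\section{Loop and variational representations}

Let $\Gamma=(V,E)$ be a finite simple graph with $n$ vertices and arbitrary degrees $d_a$. Edges are written $ab$, or simply $i,j$. Each edge carries a spin $\sigma_{ab}=\pm1$ and a real field $h_{ab}$. Put $\chi_a=\prod_{b\in\partial a}\sigma_{ab}$. The cycle code $\mathcal C$ consists of the configurations with all $\chi_a=1$. For $\vec\lambda\in[0,1]^V$ let
\[
f_a=\bigl\{\mathbb I(\chi_a=1)+\lambda_a\mathbb I(\chi_a=-1)\bigr\}
\prod_{b\in\partial a}e^{\frac12h_{ab}\sigma_{ab}},
\]
\begin{equation}\label{Zlambda}
Z(\vec\lambda)=\sum_{\vec\sigma}\prod_{a}f_a=\sum_{A\subset V}Z_A\prod_{a\in A}\lambda_a .
\end{equation}
Here $Z_A$ is the sum of $e^{\vec h\cdot\vec\sigma}$ over configurations whose set of violated checks is $A$. The partition function of the code is $Z=Z(\vec0)$.

Given real messages $\vec\eta$, consider the probability distributions $p_a=z_a^{-1}f_a\prod_{b\in\partial a}e^{\eta_{b\to a}\sigma_{ab}}$ on the spins around $a$. With $\xi_{ab}=\eta_{a\to b}+\eta_{b\to a}$, the Bethe expression of \cite{MV} is
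\begin{equation}\label{bethe}
\ln Z_{\rm Bethe}(\vec\eta)=\sum_a\ln z_a-\sum_{ab\in E}\ln(2\cosh\xi_{ab}).
\end{equation}
BP fixed points are its stationary points. Equivalently, $\sigma_{ab}$ has mean $\tanh\xi_{ab}$ under $p_a$ for all $a$ and $b\in\partial a$. At a fixed point, the loop series \cite{CC} states that
\begin{equation}\label{loops}
Z_{\rm corr}\equiv\frac{Z(\vec\lambda)}{Z_{\rm Bethe}(\vec\eta)}
=1+\sum_{\gamma}\prod_{a\in\gamma}K_a(\gamma).
\end{equation}
The sum is over nonempty subgraphs $\gamma$ of minimum degree at least two, and $K_a(\gamma)$ is the mean of $\prod_{b:\,ab\in\gamma}\sigma_{ab}e^{-\xi_{ab}\sigma_{ab}}$ under $p_a$.

With hard checks a finite fixed point need not exist, so we use the variational definition \cite{YFW}. Let $s(m)$ be the entropy, in nats, of a spin of mean $m$. Set
\begin{equation}\label{var}
\ln\ZB(\vec\lambda)=\max\Bigl\{\sum_a\sum_{\sigma_{\partial a}}p_a\ln\frac{f_a}{p_a}-\sum_{i\in E}s(m_i)\Bigr\}.
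\end{equation}
The maximum is over all families of local distributions such that $p_a$ and $p_b$ give $\sigma_{ab}$ the same mean $m_{ab}$. We write $\ZB=\ZB(\vec0)$.

Consider one check of degree $d$. Let $\mathcal P_d$ be the convex hull of the patterns $\sigma\in\{\pm1\}^d$ with product $1$. For $m\in\mathcal P_d$, let $S(m)$ be the largest entropy of a distribution on these patterns with mean $m$, and put
\[
T(m)=\sum_{j=1}^d s(m_j)-S(m).
\]
We claim no novelty for the concavity of the Bethe entropy of cycle codes or for the convergence of BP; see \cite{PV}. We prove the forms that we need.

\begin{lemma}\label{check}
The functions $S(m)-s(m_i)$ and $S(m)-\frac12\sum_js(m_j)$ are concave on $\mathcal P_d$. Moreover $0\le T\le\min(1,\frac d2\ln2)$.
\end{lemma}

\begin{pf}
The cases $d\le2$ are immediate, so let $d\ge3$. The function $S$ is concave and upper semicontinuous on a polytope, hence continuous, and we may work in the interior. There the maximizer is $p\propto e^{\xi\cdot\sigma}$ on the allowed patterns, for some $\xi\in\mathbb R^d$. If $\Sigma$ is its covariance matrix, then $\nabla^2S=-\Sigma^{-1}$ and $s''(m_i)=-1/\Sigma_{ii}$. The first claim is the Cauchy-Schwarz inequality $x_i^2\le\Sigma_{ii}\,x^{\top}\Sigma^{-1}x$.

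The second claim is equivalent to $\Sigma\preceq2\,\mathrm{diag}\,\Sigma$, so it suffices to show $\sum_{j\ne i}|\Sigma_{ij}|\le\Sigma_{ii}$. Put $v_j=\tanh\xi_j$. By continuity assume $v_j\neq0$, and write $|v_j|=e^{-\alpha_j}$. We have $m_i=\tanh(\xi_i+\tanh^{-1}\prod_{j\ne i}v_j)$. Differentiating in $\xi_j$ gives
\[
\frac{|\Sigma_{ij}|}{\Sigma_{ii}}=\frac{\sinh\alpha_j}{\sinh\sum_{k\ne i}\alpha_k}.
\]
These ratios sum to at most one because $\sinh$ is superadditive.

The second concave function vanishes at the extreme points, so it is nonnegative. Hence $T\le\frac12\sum_js(m_j)\le\frac d2\ln2$.

Finally, $T(m)$ is the minimum over product measures $q$ of the relative entropy of $p$ with respect to $q$. It is enough to find $q$ with $p/q\le e$. The choice $q\propto e^{\xi\cdot\sigma}$ gives $p/q\le2/(1+\prod_jv_j)$, which settles the case $\prod_jv_j\ge0$. Otherwise put $y_j=e^{-2|\xi_j|}$ and $Y=\sum_jy_j$. If $Y\ge1$ the same $q$ works, since $\prod_j|v_j|\le e^{-2Y}$ and $2/(1-e^{-2})<e$. Suppose $Y<1$. Under $p$ the set $J=\{j:\sigma_j\xi_j<0\}$ has odd size, and $p(J)\le Y^{-1}\prod_{j\in J}y_j$. Taking $q(J)\propto\prod_{j\in J}(y_j/Y)$ gives $p/q\le Y^{|J|-1}\prod_j(1+y_j/Y)\le e$.
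\end{pf}

\begin{proposition}\label{fixed}
Every BP fixed point satisfies $Z_{\rm Bethe}(\vec\eta)=\ZB(\vec\lambda)$. The function $\ln\ZB(\vec\lambda)$ is nondecreasing and convex in the variables $\ln\lambda_a$, and tends to $\ln\ZB$ as $\vec\lambda\to\vec0$.
\end{proposition}

\begin{pf}
Maximizing \eqref{var} at fixed $\vec m$ gives
\begin{equation}\label{Phi}
\Phi(\vec m)=\vec h\cdot\vec m+\sum_a\Bigl\{S_a-\frac12\sum_{b\in\partial a}s(m_{ab})\Bigr\}.
\end{equation}
Here $S_a=S(m_{\partial a})$ if $\lambda_a=0$. If $\lambda_a>0$ we regard $\chi_a$ as one more spin of the check, and $S_a=\max_y\{S(m_{\partial a},y)+\frac{1-y}2\ln\lambda_a\}$. Partial maximization preserves concavity, so $\Phi$ is concave by Lemma \ref{check}.

The Gibbs variational principle at each vertex gives
\[
\Phi(\vec m)\le\sum_a\ln z_a-\sum_{i\in E}\{s(m_i)+\xi_im_i\}.
\]
For a fixed point, equality holds at $m_i=\tanh\xi_i$. At this point the right side has zero gradient and equals \eqref{bethe}. By concavity, this point maximizes $\Phi$.

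For the other claims, note that the functional in \eqref{var} is $\sum_ap_a(\chi_a=-1)\ln\lambda_a$ plus a continuous function, independent of $\vec\lambda$, on a compact set. As $\vec\lambda\to\vec0$, every limit point of maximizers has $p_a(\chi_a=-1)=0$ for all $a$.
\end{pf}

Thus $Z_{\rm corr}=Z/\ZB$ at every fixed point of the code. We estimate this ratio whether or not a fixed point exists.

\section{Lee-Yang expansion}

Put $t_{ab}=\tanh h_{ab}$ and $\theta_a=(1-\lambda_a)/(1+\lambda_a)$. The braces in $f_a$ equal $(1+\theta_a\chi_a)/(1+\theta_a)$. Expanding their product gives $Z(\vec\lambda)=\kappa P(\vec\theta)$, where $\kappa=\prod_i(2\cosh h_i)/\prod_a(1+\theta_a)$ and
\[
P(\vec\theta)=\sum_{U\subset V}\ \prod_{a\in U}\theta_a
\prod_{ab\in E:\ a\in U,\,b\notin U}t_{ab}.
\]
Let $\D$ be the open unit disc. The Lee-Yang theorem \cite[Appendix II]{LY} states that \emph{a polynomial of this form has no zero in $\D^V$ if all $t_{ab}\in[-1,1]$}. The $t_{ab}$ may have either sign, so the theorem covers every channel output.

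In the variables $u_{a\to b}=\tanh(\eta_{a\to b}-\frac12h_{ab})$ the BP equations read
\begin{equation}\label{bp}
u_{a\to b}=\theta_a\prod_{c\in\partial a\setminus b}v_{c\to a},\quad
v_{c\to a}=\frac{t_{ac}+u_{c\to a}}{1+t_{ac}u_{c\to a}}.
\end{equation}
For a solution, set $w_a=\theta_a\prod_{b\in\partial a}v_{b\to a}$ and
\begin{align}
B(\vec\theta)={}&\sum_a\Bigl(1-\frac{d_a}2\Bigr)\ln(1+w_a)\nonumber\\
&+\frac12\sum_a\sum_{b\in\partial a}\ln(1+t_{ab}u_{a\to b}).\label{B}
\end{align}
We write $D=\ln P-B$, with $D(\vec0)=0$, and $\|\vec\theta\|=\max_a|\theta_a|$.

\begin{proposition}\label{soft}
(i) For $\vec\theta\in\D^V$, \eqref{bp} has a unique solution with all $u_{a\to b}\in\D$. It is holomorphic in $\vec\theta$, and $k$ iterations of BP approximate it within $2\|\vec\theta\|^k$.

(ii) $D$ is holomorphic on $\D^V$ and equals $\ln(Z(\vec\lambda)/\ZB(\vec\lambda))$ on $[0,1)^V$. The functions
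\[
\rho_a=1-2\theta_a\frac{\partial\ln P}{\partial\theta_a},\qquad
\rho_a^{\rm B}=1-2\theta_a\frac{\partial B}{\partial\theta_a}
\]
have positive real part on $\D^V$.

(iii) In the Taylor series of $D$, the coefficient of a monomial with support $U$ depends only on the induced graph $\Gamma[U]$ and on the values of $t$ on the edges at its vertices. It vanishes unless $\Gamma[U]$ is connected and contains a cycle.

(iv) If $\vec x\in[-1,1]^V$ has $n'$ nonzero entries, the coefficient of $z^k$ in $D(z\vec x)$ has modulus at most $2n'/k$.
\end{proposition}

\begin{pf}
(i) The BP update $\mathcal T$ sends messages in $\D$ to messages of modulus at most $\|\vec\theta\|$. Let $u,u'$ be two families of messages in $\D$, holomorphic in $\vec\theta$. Because of the factor $\theta_a$, each update raises the order of vanishing of their difference at $\vec\theta=\vec0$. The Schwarz lemma on complex lines gives $|\mathcal T^ku-\mathcal T^ku'|\le2\|\vec\theta\|^k$ in each coordinate. Taking $u'=\mathcal T^lu$ proves locally uniform convergence. Taking constant families proves uniqueness.

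(ii) For real parameters we have
\[
z_a=\frac{1+w_a}{1+\theta_a}\prod_{b\in\partial a}2\cosh(\eta_{b\to a}+\tfrac12h_{ab}).
\]
By the addition formula, the three hyperbolic cosines attached to $ab$ in \eqref{bethe} combine into
\[
2\cosh h_{ab}\,\frac{1+t_{ab}u_{a\to b}}{1+u_{a\to b}v_{b\to a}} .
\]
At the fixed point $u_{a\to b}v_{b\to a}=w_a$. Averaging the logarithm over both orientations gives $Z_{\rm Bethe}=\kappa e^B$, and Proposition \ref{fixed} identifies $D$. Holomorphy follows from (i) and the Lee-Yang theorem.

Since \eqref{bethe} is stationary in $\vec\eta$, we have $\theta_a\,\partial B/\partial\theta_a=w_a/(1+w_a)$ for real parameters, hence on $\D^V$. So $\rho^{\rm B}_a=(1-w_a)/(1+w_a)$ with $|w_a|<1$. Next write $P=P_0+\theta_aP_1$, with $P_0,P_1$ independent of $\theta_a$. The absence of zeros forces $P_0\ne0$ and $|P_1|\le|P_0|$. So $\rho_a=(1-w)/(1+w)$ with $w=\theta_aP_1/P_0\in\D$.

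(iii) Set $\theta_a=0$ outside $U$. Then $u_{a\to b}=w_a=0$ for $a\notin U$. Both $\ln P$ and $B$ become sums over the components of $\Gamma[U]$, each term involving only the data of its component. This proves locality and connectedness. For $a\notin U$ and real parameters, $p_a$ is the product measure with fields $\xi_{ab}$, so $K_a(\gamma)=0$ whenever $a\in\gamma$. Every $\gamma$ in \eqref{loops} contains a cycle. If $\Gamma[U]$ is a forest, all terms therefore vanish and $D=0$.

(iv) We have $z\frac{d}{dz}D(z\vec x)=\frac12\sum_{a:\,x_a\ne0}(\rho^{\rm B}_a-\rho_a)(z\vec x)$. By Carath\'eodory's lemma, a holomorphic function on $\D$ with positive real part and value $1$ at $0$ has Taylor coefficients of modulus at most $2$.
\end{pf}

For example, $\theta_a=\tanh J_a$ gives the vertex model treated at high temperature in \cite{MV}. Ordered by powers of $\vec\theta$, the expansion of its $\ln Z_{\rm corr}$ converges at every positive temperature. For girth $g$,
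\begin{equation}\label{softgirth}
|D(\vec\theta)|\le2n\sum_{k\ge g}\|\vec\theta\|^k/k .
\end{equation}
This bound diverges for hard checks, to which we now turn.

\section{Cycle LDPC codes over BMS channels}

A uniform codeword $\vec X$ is sent over a BMS channel, with output $\vec Y$. As usual \cite{RU} we condition on the all-one word. The half-log-likelihoods $h_i\in(-\infty,+\infty]$ are then independent, with a law satisfying $\mathsf c(-dy)=e^{-2y}\mathsf c(dy)$. An edge with $h_i=+\infty$ is a known bit, and is deleted before $Z$ and $\ZB$ are formed. The conditional entropy and its Bethe approximation are
\begin{align*}
H(\vec X|\vec Y)&=\Eh\Bigl[\ln Z-\sum_ih_i\Bigr],\\
H_{\rm Bethe}&=\Eh\Bigl[\ln\ZB-\sum_ih_i\Bigr].
\end{align*}

Call $\vec\ell\in[0,1]^V$ \emph{admissible} if the vertices of every cycle have total weight at least one. The fractional feedback vertex number $\tau$ is the minimum of $\sum_a\ell_a$ over admissible weights. For every $k$,
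\begin{equation}\label{tau}
\tau\le n/k+\#\{\text{cycles of length less than }k\}.
\end{equation}

\begin{theorem}\label{main}
Let $\Gamma$ be any finite graph, and $g$ its girth.

(a) For every $\vec h\in\mathbb R^E$,
\[
Z\le e^{\tau}\ZB\qquad\text{and}\qquad Z\le2^{|E|/g}\ZB .
\]
Neither base can be lowered, even for arbitrarily large girth.

(b) For every BMS channel,
\begin{gather*}
\Eh[\ZB/Z]\le e^{\tau},\qquad \Eh|\ln(Z/\ZB)|\le2\tau,\\
|H(\vec X|\vec Y)-H_{\rm Bethe}|\le\tau .
\end{gather*}

(c) If all degrees are at least $3$ and all $|h_i|\le h$, then for every integer $r\ge1$,
\[
\ln(\ZB/Z)\le(1+e^{4hr})\tau+2h(4r+1)(\tau+2^{-r}n).
\]
\end{theorem}

A random $d$-regular graph, $d\ge3$, has on average $O_d((d-1)^k)$ cycles of length $k$, by the first moment count in the configuration model \cite{Bol}. So \eqref{tau} gives $\E\tau=O(n/\ln n)$. Letting $n\to\infty$ and then $r\to\infty$ in (a) and (c), we get
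\[
\lim_{n\to\infty}\E\Bigl[\sup_{\max_i|h_i|\le h}\frac1n\bigl|\ln(Z/\ZB)\bigr|\Bigr]=0
\]
for \emph{every} finite $h$. This contains the main result of \cite{MV}.

No lower bound on $Z/\ZB$ holds uniformly in $\vec h$. Indeed, join two cycles with zero fields by an edge with field $-h$. Then $Z=4e^{-h}$, while mean $-1$ on that edge and $0$ elsewhere gives $\ZB\ge e^{h}$.

The proof of the theorem rests on three lemmas. We write $T_a=T(m_{\partial a})$.

\begin{lemma}\label{entropy}
Let $\vec\ell$ be admissible. Every probability measure $\mu$ on $\mathcal C$ with mean $\vec m$ satisfies
\[
H(\mu)\le\Psi(\vec m)\equiv\sum_{j\in E}s(m_j)-\sum_a(1-\ell_a)T_a .
\]
\end{lemma}

\begin{pf}
We use induction on the size of the support. Both sides vanish for a point mass. Otherwise choose an edge $i$ whose spin is not constant, and let $\vec m'$ be the conditional mean given $\sigma_i$. For a function $F$ put $\Delta F=F(\vec m)-\E F(\vec m')$, and let $I_j=\Delta s(m_j)\ge0$. Note that $I_i=s(m_i)$. The chain rule and the induction hypothesis give $H(\mu)\le I_i+\E\Psi(\vec m')$. It remains to show
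\begin{equation}\label{goal}
\sum_a(1-\ell_a)\Delta T_a\le\sum_{j\ne i}I_j .
\end{equation}
Lemma \ref{check} and Jensen's inequality give, for any edge $j_a\ni a$,
\begin{equation}\label{two}
\Delta T_a\le\frac12\sum_{j\ni a}I_j,\qquad
\Delta T_a\le\sum_{j\ni a,\ j\ne j_a}I_j .
\end{equation}

Let a step from $a$ to a neighbor cost $\ell_a$, and let $\delta_a$ be the least cost of reaching $a$ from an endpoint of $i$. Thus $\delta_b\le\delta_a+\ell_a$ for all neighbors $a,b$. A shortest path forest rooted at the two endpoints, together with $i$, is a spanning tree of the component of $i$. Let $j_a$ be the parent edge of $a$, with $j_a=i$ at both roots. Put
\[
\alpha_a=\min\Bigl(\delta_a,\frac{1-\ell_a}2\Bigr),\qquad
\omega_a=1-\ell_a-\alpha_a\ge\alpha_a .
\]
Adding the inequalities \eqref{two} with weights $2\alpha_a$ and $\omega_a-\alpha_a$ gives
\[
(1-\ell_a)\Delta T_a\le\alpha_aI_{j_a}+\omega_a\sum_{j\ni a,\ j\ne j_a}I_j .
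\]
In the other components use only the first inequality in \eqref{two}, which charges each edge at most once. We now sum over $a$ and bound the coefficient of each $I_j$ in the component of $i$. Call $a$ \emph{near} if $\alpha_a=\delta_a$, and \emph{far} otherwise.

The edge $i$ has coefficient $0$.

A tree edge from a parent $a$ to a child $b$ has coefficient $\omega_a+\alpha_b$. If $a$ is near, $\omega_a=1-\delta_b\le1-\alpha_b$. If $a$ is far, both terms are at most $\frac12$.

A non-tree edge $ab$ has coefficient $\omega_a+\omega_b$. If both ends are far, both terms are at most $\frac12$. If $a$ is near and $b$ is far, then $\omega_a\le1-\delta_b$ and $\omega_b\le\delta_b$. Suppose both are near. The tree paths from the roots to $a$ and $b$ cover the vertices of the cycle closed by $ab$. Hence $\delta_a+\ell_a+\delta_b+\ell_b\ge1$, that is, $\omega_a+\omega_b\le1$.

All coefficients are at most one, which proves \eqref{goal}.
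\end{pf}

Let $\pi$ be the probability measure on $(0,\infty)$ with distribution function $\tanh^2\beta$. Its mean is $\int_0^\infty\cosh^{-2}\beta\,d\beta=1$.

\begin{lemma}\label{schwarz}
Let $\vec\ell$ be admissible. Put $\lambda_a=\tanh(\beta\ell_a)$ and
\[
G(\beta)=\ln\frac{Z(\vec\lambda)}{Z}+\sum_a\ln\cosh(\beta\ell_a)\ \ge0 .
\]
Then $\ln(\ZB/Z)\le\int G\,d\pi$ for every $\vec h\in\mathbb R^E$.
\end{lemma}

\begin{pf}
We have $G(\beta)\le\ln(Z(\vec1)/Z)+n\beta$. Rounding the weights up and using dominated convergence, we may assume $\ell_a=k_a/N$ with positive integers $k_a,N$. On the curve $\theta_a=z^{k_a}$, $z\in\D$, define
\[
R(z)=\sum_a\ell_a\rho_a,\qquad R_{\rm B}(z)=\sum_a\ell_a\rho_a^{\rm B}.
\]
By Proposition \ref{soft}(iii) and admissibility, $D=O(z^N)$ on this curve. Hence $R-R_{\rm B}=-\frac{2z}N\frac{dD}{dz}=O(z^N)$.

Both functions have positive real part, so the ratio of their principal square roots does too. Therefore
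\[
\frac{\sqrt R-\sqrt{R_{\rm B}}}{\sqrt R+\sqrt{R_{\rm B}}}
\]
maps $\D$ into $\D$ and vanishes to order at least $N$ at $0$. By the Schwarz lemma its modulus is at most $|z|^N$. At the real point $z=e^{-2\beta/N}$ this yields
\begin{equation}\label{compare}
R_{\rm B}\ge\Bigl(\frac{1-z^N}{1+z^N}\Bigr)^2R=R\tanh^2\beta .
\end{equation}

This point corresponds to $\lambda_a=\tanh(\beta\ell_a)$. Since $1+\theta_a=2e^{-\beta\ell_a}\cosh(\beta\ell_a)$, the function $G$ equals $\ln P+\beta\sum_a\ell_a$ up to a constant. So $G'=R$. Define $G_{\rm B}$ like $G$, with $\ZB$ in place of $Z$. Then $G_{\rm B}'=R_{\rm B}$. Both $G$ and $G_{\rm B}$ vanish as $\beta\to0$, the latter by Proposition \ref{fixed}. Their difference is $D+\ln(\ZB/Z)$, and $D\to0$ as $\beta\to\infty$. By \eqref{compare} and an integration by parts,
\[
\ln\frac{\ZB}Z=\int_0^\infty\!(G'-G'_{\rm B})\,d\beta
\le\int_0^\infty\!\frac{G'\,d\beta}{\cosh^2\beta}=\int G\,d\pi .
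\]
\end{pf}

The last lemma bounds the effect of softening. Its second part repairs violated checks along short paths, as is done for unmatched vertices in \cite{GK,ACFK}.

\begin{lemma}\label{defects}
(i) For a BMS channel with finite log-likelihoods, $\Eh[Z(\vec\lambda)/Z]\le\prod_a(1+\lambda_a)$.

(ii) Under the hypotheses of Theorem \ref{main}(c),
\[
\ln\frac{Z(\vec\lambda)}Z\le e^{4hr}\sum_a\lambda_a+2h(4r+1)(\tau+2^{-r}n).
\]
\end{lemma}

\begin{pf}
(i) The law of $\vec h$ is $e^{\sum_ih_i}\nu(d\vec h)$, where $\nu$ is invariant under sign changes of coordinates. The ratio $Z_A/Z$ is invariant under $h_i\mapsto\sigma_ih_i$ for $\vec\sigma\in\mathcal C$. Averaging over $\mathcal C$ gives $\Eh[Z_A/Z]=|\mathcal C|^{-1}\int Z_A\,d\nu$. Each term of $Z_A$ has integral one, and there are either $0$ or $|\mathcal C|$ terms. Now sum over $A$ in \eqref{Zlambda}.

(ii) Let $\mathcal N$ be a maximal set of vertices at mutual distances greater than $2r$. The balls of radius $r$ around its points are disjoint. At most $\tau$ of them contain a cycle, and each of the others has at least $2^r$ vertices. Thus $|\mathcal N|\le\tau+2^{-r}n$.

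Every vertex is within distance $2r$ of $\mathcal N$. So in each component of $\Gamma$ the points of $\mathcal N$ can be linked, along a spanning tree, by paths of length at most $4r+1$. These paths form a subgraph $\Gamma'$ with at most $(4r+1)|\mathcal N|$ edges.

If $Z_A\neq0$, then $A$ meets each component in an even set. Join each point of $A$ to $\mathcal N$ by a shortest path, and pair the endpoints by paths in $\Gamma'$. The sum modulo two of all these paths is an edge set $J$ whose odd-degree vertices are exactly $A$, and $|J|\le2r|A|+(4r+1)|\mathcal N|$. Flipping the spins on $J$ shows $Z_A\le e^{2h|J|}Z$. Insert this in \eqref{Zlambda}.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
(a) Let $\mu\propto e^{\vec h\cdot\vec\sigma}$ on $\mathcal C$, with mean $\vec m$. By Lemma \ref{entropy} and \eqref{Phi},
\[
\ln Z=\vec h\cdot\vec m+H(\mu)\le\Phi(\vec m)+\sum_a\ell_aT_a ,
\]
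and $\Phi(\vec m)\le\ln\ZB$. Optimal weights and $T_a\le1$ give the first bound. The weights $\ell_a=1/g$ and $T_a\le\frac{d_a}2\ln2$ give the second.

A cycle with zero fields has $Z=2$ and $\ZB=1$, so the second bound is attained. For the first, join two vertices by an odd number $d\ge3$ of internally disjoint paths, as long as we like. Then $\tau=1$. Give each path total field $-h$. The spins of a path share one mean $m_j$, and
\[
\Phi=-h\sum_jm_j+2S(m)-\sum_js(m_j),\qquad m\in\mathcal P_d .
\]
As $h\to\infty$, the $d$ codewords with exactly one positive path dominate, and $Ze^{-(d-2)h}\to d$. Likewise $\ln\ZB-(d-2)h$ tends to the maximum of $2S-\sum_js(m_j)$ on their convex hull. By concavity and symmetry this is attained at the barycenter, where it equals $\ln d-(d-1)\ln\frac d{d-1}$. So $Z/\ZB\to(\frac d{d-1})^{d-1}$, which tends to $e$ as $d\to\infty$.

(b) Condition on the set of deleted edges. Deletion does not increase $\tau$, and the remaining fields are independent and symmetric. So we may assume that all fields are finite. Take optimal weights. Since $(1+\tanh y)\cosh y=e^y$, Lemma \ref{defects}(i) gives $\Eh e^{G(\beta)}\le e^{\beta\tau}$. As $\pi$ has mean one, Lemma \ref{schwarz} and Jensen's inequality give
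\[
\Eh[\ZB/Z]\le e^{\tau}\int\Eh e^{G(\beta)-\beta\tau}\,\pi(d\beta)\le e^\tau .
\]
Also $G\ge0$ and $\Eh G(\beta)\le\beta\tau$, so the positive part of $\ln(\ZB/Z)$ has mean at most $\tau$. Its negative part is at most $\tau$ by (a). The other two bounds follow.

(c) Insert Lemma \ref{defects}(ii) in Lemma \ref{schwarz}, with optimal weights. Both $\tanh(\beta\ell_a)$ and $\ln\cosh(\beta\ell_a)$ are at most $\beta\ell_a$.
\end{pf}

For disjoint cycles on the useless channel, $H(\vec X|\vec Y)-H_{\rm Bethe}=\tau\ln2$. So the best constant in the entropy bound lies between $\ln2$ and $1$.

\section{Regular cycle codes}

Fix $d\ge3$. For a uniformly random $d$-regular graph, Theorem \ref{main} gives an error $O(n/\ln n)$. The randomness of the graph allows us to gain a power of $n$. In this section $\E$ averages over all randomness, and $C_d$ denotes constants depending only on $d$.

\begin{theorem}\label{rate}
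For a random $d$-regular graph and any BMS channel with $|h_i|\le h$,
\[
\E|\ln(Z/\ZB)|\le C_d(1+h\ln n)\,n^{4/5}.
\]
\end{theorem}

This covers the BSC with any flip probability $p\in(0,\frac12]$, with $h=\frac12\ln\frac{1-p}p$. Write $D(z\vec1)=\sum_kD_kz^k$, $\varphi(\lambda)=\ln Z(\lambda\vec1)$ and $\varphi_{\rm B}(\lambda)=\ln\ZB(\lambda\vec1)$. Two further lemmas are needed.

\begin{lemma}\label{moments}
For all $n$ and $k$, $\E[D_k^2]\le C_dk^6$.
\end{lemma}

\begin{pf}
We may work in the configuration model, a uniform pairing of $dn$ half-edges. It is simple with probability bounded below, and is then uniform \cite{Bol}. The construction of $D$ and the proof of Proposition \ref{soft} apply to multigraphs: messages are attached to half-edges, and self-loops and double edges count as cycles. In particular $|D_k|\le2n/k$. Put $K=dk+2$ and $n_0=4K^2$. The claim follows at once if $n<n_0$.

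By Proposition \ref{soft}(iii), $D_k=\sum_Uc(U)$, where $c(U)$ collects the monomials of degree $k$ and support $U$. Here $|U|\le k$, and $\Gamma[U]$ is connected and contains a cycle. Expand $D_k^2$, group the pairs $U,U'$ by their union $W$, and average over the channel. The contribution of $W$ is a function $\psi_j(M)$ of $j=|W|\le2k$ and of the partial pairing $M$ induced on the half-edges of $W$. This function does not depend on $n$. It vanishes if $|M|<j$, because every component of $\Gamma[W]$ must contain a cycle.

By M\"obius inversion, $\psi_j(M)=\sum_{M'\subset M}\hat\psi_j(M')$, where again $\hat\psi_j(M')=0$ if $|M'|<j$. A given set of $l$ disjoint pairs is present with probability $\prod_{i=1}^l(dn-2i+1)^{-1}$. So for $n\ge2k$,
\[
\E[D_k^2]=\sum_{j=1}^{2k}\sum_{l=j}^{dk}b_{jl}\binom nj\prod_{i=1}^l\frac1{dn-2i+1},
\]
with $b_{jl}$ independent of $n$. Since $l\ge j$, this equals $Q(1/n)/q(1/n)$, where $Q$ is a polynomial of degree at most $dk$ and
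\[
q(x)=\prod_{i=1}^{dk}\Bigl(1-\frac{2i-1}d\,x\Bigr).
\]
For $n\ge n_0$ we have $1\ge q(1/n)\ge1-dk^2/n\ge\frac12$.

The polynomial $F(x)=x^2Q(x)$ has degree at most $K$, and $|F(1/n)|\le4/k^2$ for all even $n\ge n_0$. Let $\|\cdot\|$ be the supremum norm on $[0,1/n_0]$. Markov's inequality for polynomials gives $\|F'\|\le2K^2n_0\|F\|$. Every point of the interval is within $n_0^{-2}$ of a point $1/n$ with $n\ge n_0$ even. Hence $\|F\|\le4/k^2+\frac12\|F\|$, that is, $\|F\|\le8/k^2$. Two applications of Markov's inequality give $\|F''\|\le(8K^4)^2\cdot8/k^2$. Finally $F(0)=F'(0)=0$, so $\|Q\|\le\frac12\|F''\|\le C_dk^6$.
\end{pf}

\begin{lemma}\label{cover}
Under the hypotheses of Theorem \ref{main}(c), for $0<\lambda\le1$,
\[
\varphi_{\rm B}(\lambda)-\varphi_{\rm B}(0)\le n\lambda e^{4hr}+2h(4r+1)2^{-r}n .
\]
\end{lemma}

\begin{pf}
Since free groups are residually finite, $\Gamma$ has finite covers of arbitrarily large girth $g$. Lift the fields to such a cover, with $M$ sheets, and mark its free energies by a tilde. Fixed points lift, so $\tilde\varphi_{\rm B}(\lambda)=M\varphi_{\rm B}(\lambda)$ for $\lambda>0$. By Proposition \ref{fixed} the same holds at $\lambda=0$. As $g\to\infty$, \eqref{softgirth} gives $\tilde\varphi(\lambda)/M\to\varphi_{\rm B}(\lambda)$. Theorem \ref{main}(a) gives $\tilde\varphi(0)/M\le\varphi_{\rm B}(0)+n/g$. Apply Lemma \ref{defects}(ii) to the cover, for which $\tau\le Mn/g$. Then divide by $M$ and let $g\to\infty$.
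\end{pf}

\begin{pf}[Proof of Theorem \ref{rate}]
By Theorem \ref{main}(b) we may assume $\epsilon\equiv n^{-1/5}\le\frac12$. Let $\lambda\in\{\epsilon,2\epsilon\}$, so that $1-\theta\ge\epsilon$. Lemma \ref{moments} gives
\[
\E|\varphi(\lambda)-\varphi_{\rm B}(\lambda)|\le C_d\sum_kk^3\theta^k\le C_dn^{4/5}.
\]
The difference $\varphi(\lambda)-\varphi(0)$ is nonnegative, with mean at most $n\lambda$ by Lemma \ref{defects}(i). Therefore
\begin{equation}\label{scale}
\E|\varphi_{\rm B}(\lambda)-\ln Z|\le C_dn^{4/5},\qquad\lambda\in\{\epsilon,2\epsilon\}.
\end{equation}
Take $r=\lceil\log_2n\rceil$ and $j=\lceil6hr\rceil$, so that $2^{-j}e^{4hr}\le1$. Convexity in $\ln\lambda$ and Lemma \ref{cover} give, respectively,
\begin{align*}
0\le\varphi_{\rm B}(\epsilon)-\varphi_{\rm B}(2^{-j}\epsilon)&\le j\{\varphi_{\rm B}(2\epsilon)-\varphi_{\rm B}(\epsilon)\},\\
0\le\varphi_{\rm B}(2^{-j}\epsilon)-\ln\ZB&\le n\epsilon+2h(4r+1).
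\end{align*}
By \eqref{scale} the braces have mean at most $C_dn^{4/5}$. Adding these two estimates to \eqref{scale} proves the theorem.
\end{pf}

We end by computing the limit. Let $t$ have the law of $\tanh h_i$. Density evolution starts from $u_0=0$. It sets $v_k=(t+u_k)/(1+tu_k)$ with $t$ independent of $u_k$, and takes for $u_{k+1}$ a product of $d-1$ independent copies of $v_k$. We use the following standard facts \cite[Ch.~4]{RU}. Both operations preserve channel symmetry and the order by degradation. Even moments are monotone for this order, and determine a symmetric law. A symmetric variable $y$ satisfies $\E\ln(1+y)=\ln2-\E s(y)$. In particular $u_k$ and $v_k$ converge in law, say to $u$ and $v$.

\begin{proposition}\label{replica}
For any sequence of $d$-regular graphs with $\tau=o(n)$ and any BMS channel,
\[
\frac1nH(\vec X|\vec Y)\to\Bigl(\frac d2-1\Bigr)\E s(uv)-\frac d2\,\E[s(tu)-s(t)],
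\]
where $t,u,v$ are independent.
\end{proposition}

\begin{pf}
The statements on $P$, $B$ and $D$ in Proposition \ref{soft} extend by continuity to $|t_i|=1$. From $Z=\kappa P(\vec1)$ we get
\begin{equation}\label{HP}
\frac1nH(\vec X|\vec Y)=\frac d2\,\E s(t)-\ln2+\frac1n\E\ln P(\vec1).
\end{equation}
Fix $\theta\in(0,1)$ and let the $x_a$ be independent signs of mean $\theta$. Consider the syndrome of the hard decisions $\mathrm{sign}\,h_i$, with ties broken at random. Given the $|h_i|$, its observed value has probability $2^{-n}P(\vec1)$. After multiplication by $\vec x$, the observed value has probability $2^{-n}P(\theta\vec x)$. This noise changes the entropy by at most $ns(\theta)$, so
\begin{equation}\label{noise}
|\E\ln P(\theta\vec x)-\E\ln P(\vec1)|\le n\,s(\theta).
\end{equation}

Each vertex lies in $O_{d,k}(1)$ connected sets of size at most $k$, and those containing a cycle have admissible weight at least one. So there are $O_{d,k}(\tau)=o(n)$ such sets with a cycle. By Proposition \ref{soft}(iv) and inclusion-exclusion, each contributes at most $2^{k+1}$ in modulus to the coefficient of $z^k$ in $D(z\vec x)$. Parts (iii) and (iv) then give $D(\theta\vec x)=o(n)$, uniformly in $\vec h$ and $\vec x$.

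The same count shows that all but $o(n)$ balls of a fixed radius are trees. On these, BP follows density evolution with an extra independent factor $\theta x_a$ in each product. Call the iterates $u_k^\theta,v_k^\theta$ and their limits $u^\theta,v^\theta$. By \eqref{B} and the uniform convergence in Proposition \ref{soft}(i), $\frac1n\E\ln P(\theta\vec x)$ tends to
\[
\ln2+\Bigl(\frac d2-1\Bigr)\E s(u^\theta v^\theta)-\frac d2\,\E s(tu^\theta).
\]
The even moments of $u^\theta_k$ and $v^\theta_k$ are nondecreasing in both $k$ and $\theta$, and are continuous in $\theta$. The limits $k\to\infty$ and $\theta\to1$ therefore commute, so $u^\theta\to u$ and $v^\theta\to v$ in law. Letting $\theta\to1$ and using \eqref{HP} and \eqref{noise} completes the proof.
\end{pf}

\section{Conclusion}

For cycle codes, the error of the Bethe entropy is bounded by the cycle structure of the graph alone, whatever the symmetric channel. We have not determined the best constant in $[\ln2,1]$ for this bound, and we do not expect the exponent $4/5$ to be optimal. Both the Lee-Yang form of $P$ and the concavity of $\Phi$ use that each bit lies in two checks, so larger bit degrees are not covered.

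\end{document}
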